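# Global weak solutions to the Doyle–Fuller–Newman model in any dimension, with electrolyte depletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isothermal Doyle–Fuller–Newman model of a lithium-ion cell in any space dimension. The Butler–Volmer law is not truncated, and the conductivity of the electrolyte vanishes with the salt concentration. For every locally bounded applied voltage, we construct a weak solution that is defined for all times and continues through any depletion of the electrolyte. The salt concentration is bounded and uniformly continuous, independently of the voltage. The solution is unique until the first depletion time. Under a constant voltage, depleted regions disappear in finite time and the cell relaxes exponentially to equilibrium. The main tool is a form of the free energy dissipation that controls the Butler–Volmer flux even where the concentrations vanish.

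## 1 Introduction

The Doyle–Fuller–Newman (DFN) model [1, 2] is the standard continuum description of a lithium-ion cell. Two porous electrodes and a separator are filled with an electrolyte in which a salt diffuses. At each point of the electrodes, lithium diffuses inside a solid particle. Two elliptic equations express the conservation of charge, and a Butler–Volmer law gives the flux between particles and electrolyte. The one-dimensional version is known as P2D. The three-dimensional version, P4D, is used for cells of general shape [3].

Three features make the analysis difficult. The flux is exponential in the potentials. The conductivity tends to zero with the salt concentration $c$, while the potential drop contains $\log c$. Finally, nothing diffuses between neighbouring particles, so there is no evident compactness in the macroscopic variable.

We first review what is known. For a reduced system without the particle equation, Wu, Xu and Zou [4] proved local existence, and global existence for a modified one-dimensional problem. Their local theory was extended to high dimensions in [5], and a model with variable temperature was treated locally in [6]. For the model with particles, local well-posedness in one dimension is due to Kröner [7] and to Díaz, Gómez-Castro and Ramos [8]. The paper [8] includes a lumped temperature and assumes a conductivity bounded away from zero. It gives a blow-up criterion, and global solutions after a truncation of the nonlinearities. Xu and Cao [9] point out that well-posedness is missing in the P4D case, and their error estimates assume a solution that stays away from depletion. We know of no global existence result for the multidimensional model. We also know of none, in any dimension, that continues solutions through depletion.

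Our starting point is an idea of Cancès, Cauvin-Vila, Chainais-Hillairet and Ehrlacher [10], developed for vapor deposition. They couple two diffusive phases by a Butler–Volmer law in mass-action form. From its cosh gradient structure [11], they derive a dissipation inequality that still controls the flux when the concentrations at the interface vanish. We apply this idea to the interface between particles and electrolyte. By keeping the exchange current in the inequality, we also find that depleted regions carry no flux. Entropy methods for related interface problems, without electric potentials, are developed in [12].

The results are the following.

- Section 2 presents the model, its entropy structure, the notion of weak solution and the stationary states.
- Section 3 introduces a regularized problem with the same entropy structure.
- Section 4 proves the **existence of global weak solutions** in any dimension, on Lipschitz domains, with no smallness condition (Theorem 1).
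- Section 5 proves **boundedness and uniqueness until the first depletion time** (Theorem 2), and **exponential relaxation** of every weak solution under a constant voltage (Theorem 3).

We do not decide whether depletion actually occurs at bounded voltage. The kinetics are subject to assumption (A3) below.

Several tools are borrowed. The energy balance of the DFN model is known in the modelling literature [13]. Estimate (2.8) is used as in DiPerna and Lions [14]. We also use time integration in the spirit of duality estimates [15], $L^1$ contraction [16], bounded test functions [17], level-set iteration [18] and the entropy–dissipation method [19].

## 2 Porous electrode model

The equations are given in Section 2.1 and the assumptions in Section 2.2. Section 2.3 derives the entropy structure and defines weak solutions. Section 2.4 describes the stationary states.

### 2.1 Presentation of the model

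The cell $\Omega\subset\mathbb R^d$, $d\ge1$, consists of a separator $\Omega_0$ and two electrodes $\Omega_1,\Omega_2$. We set $E=\Omega_1\cup\Omega_2$. Particles are rescaled to the unit ball $B\subset\mathbb R^3$. For radial functions on $B$ we write
$$\langle f\rangle=3\int_0^1 f\,r^2dr,\qquad \hat f=f|_{r=1},\qquad \Delta_r=r^{-2}\partial_r(r^2\partial_r).$$

The unknowns are the salt concentration $c(t,x)$, the filling fraction $s(t,x,r)$ of the particles, the solid potential $\phi(t,x)$, and a potential $\psi(t,x)$. The electrolyte potential, measured against a lithium reference, is $\psi+\beta\log c$. In dimensionless form,
$$\varepsilon\,\partial_tc-\operatorname{div}(D\nabla c)=\gamma j\quad\text{in }\Omega,\tag{2.1a}$$
$$-\operatorname{div}(\kappa(x,c)\nabla\psi)=j\quad\text{in }\Omega,\tag{2.1b}$$
$$\operatorname{div}(\sigma\nabla\phi)=j\quad\text{in }E,\tag{2.1c}$$
$$a\,\partial_ts=b\,\Delta_rs\quad\text{in }E\times B,\qquad -3b\,\partial_rs|_{r=1}=j.\tag{2.1d}$$
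On the current collectors, $\phi=0$ on $\Gamma_1\subset\partial\Omega_1$ and $\phi=V(t)$ on $\Gamma_2\subset\partial\Omega_2$. All other boundary conditions are of no-flux type. The initial data are $c^0,s^0$. We prescribe the voltage $V$ because a constant nonzero current exhausts the particles in finite time.

The flux $j$ vanishes in the separator. In $E$ it is given by
$$j=J(c,\hat s,v),\qquad v=\phi-\psi-\beta\log c .$$
To define $J$, let $P(s)$ and $Q(s)$ be the rates of extraction and insertion, and set
$$J_0(c,s,v)=\sqrt c\,\big(P(s)e^{v/2}-Q(s)e^{-v/2}\big)=2j_0\sinh(\eta/2),\tag{2.2}$$
where
$$j_0=\sqrt{cPQ},\qquad \nu=\log(P/Q),\qquad \eta=v+\nu(s).$$
Here $j_0$ is the exchange current, $-\nu$ the open-circuit potential and $\eta$ the overpotential. With a film resistance $R\ge0$, the function $J$ is defined by
$$J=J_0(c,s,v-RJ).\tag{2.3}$$
The objects $a,b,P,Q,R$ depend on the electrode. We usually omit the index $k\in\{1,2\}$.

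### 2.2 Assumptions on the coefficients and the kinetics

**(A1)** The sets $\Omega,\Omega_0,\Omega_1,\Omega_2$ are bounded connected Lipschitz domains. The last three are disjoint, their closures cover exactly $\overline\Omega$, and $\overline\Omega_1\cap\overline\Omega_2=\emptyset$. The sets $\Gamma_1,\Gamma_2$ have positive surface measure.

**(A2)** The functions $\varepsilon,D,\sigma$ of $x$ are measurable and lie between two positive constants. The constants $a,b,\beta,\gamma$ are positive. The conductivity $\kappa(x,c)$ is measurable in $x$ and $\kappa(x,0)=0$. Uniformly in $x$, it is locally Lipschitz in $c\in[0,\infty)$ and has a positive lower bound on compact subsets of $(0,\infty)$.

**(A3)** We have $P=s\,p(s)$ and $Q=(1-s)q(s)$ with positive $p,q\in C^1[0,1]$, and $\nu'>0$. In each electrode, either $R>0$ or $P'\ge0\ge Q'$.

**(A4)** We have $V\in L^\infty_{\rm loc}[0,\infty)$ and $c^0\in C(\overline\Omega)$ with $\min c^0>0$. The datum $s^0$ is measurable, with $s_*\le s^0\le1-s_*$ for some $s_*>0$.

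**Example.** Take the usual exchange current, proportional to $\sqrt{c\,s(1-s)}$, and an open-circuit potential $U=-\log\frac s{1-s}+U_0(s)$ with $U_0\in C^1[0,1]$. Then $p$ and $q$ are multiples of $e^{-U_0/2}$ and $e^{U_0/2}$. Without film resistance, (A3) holds if $U_0'\le2$, which includes the Nernst potential. With any $R>0$, it holds whenever $U'<0$.

The function $s(1-s)\nu'(s)$ is continuous and positive on $[0,1]$. Hence
$$\nu'(s)\ge\frac1{C\,s(1-s)},\tag{2.4}$$
and $S(v):=\nu^{-1}(-v)$ is a decreasing Lipschitz bijection from $\mathbb R$ onto $(0,1)$.

**Lemma 1.** *The function $J$ is well defined and of class $C^1$ on $(0,\infty)\times(0,1)\times\mathbb R$. Moreover:*

1. *$\partial_vJ>0$, $J$ lies between $0$ and $J_0$, and $|J|\to\infty$ as $|v|\to\infty$, locally uniformly in $(c,s)$;*
2. *$\partial_sJ\ge-L$ for a constant $L\ge0$;*
3. *$|s-S(v)|\le C|\eta|$ and $|s-S(v)|\le C(1+c^{-1/2})|J|$.*

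*Proof.* The function $J_0$ is increasing and onto in $v$, with $\partial_vJ_0>0$. This gives the first assertion and item 1.

Item 2 is clear if $R=0$. If $R>0$, the inequalities $P'\ge-CP$ and $Q'\le CQ$ give $\partial_sJ_0\ge-2C\partial_vJ_0$. Thus $\partial_sJ=\partial_sJ_0/(1+R\,\partial_vJ_0)\ge-2C/R$, where $J_0$ is evaluated at $v-RJ$.

The first bound in item 3 follows from $\eta=\nu(s)-\nu(S(v))$. For the second, write
$$J_0=\sqrt c\,e^{v/2}Q(s)\big(e^{\nu(s)}-e^{\nu(S(v))}\big).$$
By (2.4), $(e^\nu)'\ge C^{-1}(1-s)^{-2}$. Therefore $|J_0|\ge C^{-1}\sqrt c\,e^{v/2}|s-S(v)|$. Exchanging the roles of $P$ and $Q$ gives the same bound with $e^{-v/2}$, and one of the two exponentials is at least $1$. Finally, $|s-S(v)|\le|s-S(v-RJ)|+CR|J|$. ∎

### 2.3 Entropy structure

Let $g\in C[0,1]$ be a primitive of $\nu$. The free energy and its dissipation are
$$\mathcal F=\frac\beta\gamma\int_\Omega\varepsilon\,(c\log c-c+1)+\int_Ea\langle g(s)\rangle,\tag{2.5}$$
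$$\mathcal D=\frac{4\beta}\gamma\int_\Omega D|\nabla\sqrt c|^2+\int_Eb\langle\nu'(s)|\partial_rs|^2\rangle+\int_\Omega\kappa|\nabla\psi|^2+\int_E\sigma|\nabla\phi|^2+\int_Ej\eta.\tag{2.6}$$
Each term of $\mathcal D$ is nonnegative. Test (2.1a)–(2.1d) with $\frac\beta\gamma\log c$, $\psi$, $\phi-V\mathbf 1_{\Omega_2}$ and $\nu(s)$ respectively. Formally, this yields
$$\frac{d\mathcal F}{dt}+\mathcal D=VI,\qquad I:=\int_{\Omega_2}j.\tag{2.7}$$

For $R=0$ we have $j\eta=j_0\big(\mathsf C(\eta)+\mathsf C^*(j/j_0)\big)$, where $\mathsf C(\eta)=4\cosh(\eta/2)-4$ and $\mathsf C^*$ is its convex conjugate. This is the structure exploited in [10]. We need the following consequence, valid for any number $j$ between $0$ and $J_0$:
$$|j|\le Kj_0+\frac{j\eta}{2\log K}\qquad\text{for all }K>1.\tag{2.8}$$
Indeed, $|j|\le j_0e^{|\eta|/2}$, so $|j|>Kj_0$ forces $|\eta|>2\log K$. Note that $j_0\le C\sqrt c$.

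Set $\mathcal O(t)=\{x\in\Omega:c(t,x)>0\}$. Let $H^1_\Gamma(E)$ be the space of functions in $H^1(E)$ that vanish on $\Gamma_1\cup\Gamma_2$.

**Definition 1.** A *global weak solution* is a quadruple $(c,s,\phi,\psi)$ with the following properties for every $T>0$.

(i) The function $c\ge0$ is continuous on $[0,T]\times\overline\Omega$, with $\sqrt c\in L^2(0,T;H^1(\Omega))$ and $c(0)=c^0$.

(ii) We have $0\le s\le1$, $s\in C([0,T];L^2(E\times B))$, $\partial_rs\in L^2$ and $s(0)=s^0$. Moreover $0<\hat s<1$ a.e.

(iii) We have $\phi-V\mathbf 1_{\Omega_2}\in L^2(0,T;H^1_\Gamma(E))$. The function $\psi$ is measurable on $\{c>0\}$, and $\psi(t)\in H^1_{\rm loc}(\mathcal O(t))$ for a.e. $t$.

(iv) The flux $j$ equals $J(c,\hat s,v)$ where $x\in E$ and $c>0$, and vanishes elsewhere. The quantities $\kappa\nabla\psi$, $\kappa|\nabla\psi|^2$ and $j\eta$ are set to zero on $\{c=0\}$. We require $j\in L^1((0,T)\times E)$ and $\mathcal D\in L^1(0,T)$.

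(v) For all bounded $\xi\in H^1(\Omega)$ and $\zeta\in H^1_\Gamma(E)$, and all smooth radial $\rho$,
$$\frac d{dt}\int_\Omega\varepsilon c\,\xi+\int_\Omega D\nabla c\cdot\nabla\xi=\gamma\int_Ej\xi,\tag{2.9}$$
$$\int_E\sigma\nabla\phi\cdot\nabla\zeta+\int_\Omega\kappa\nabla\psi\cdot\nabla\xi+\int_Ej(\zeta-\xi)=0\quad\text{for a.e. }t,\tag{2.10}$$
$$a\frac d{dt}\langle s\rho\rangle+b\langle\partial_rs\,\partial_r\rho\rangle=-j\rho(1)\quad\text{for a.e. }x\in E.\tag{2.11}$$

(vi) For all $0\le t_1<t_2$,
$$\mathcal F(t_2)+\int_{t_1}^{t_2}\mathcal D\le\mathcal F(t_1)+\int_{t_1}^{t_2}VI.\tag{2.12}$$

Taking $(\zeta,\xi)=(0,1)$ in (2.10) gives $\int_Ej=0$. The masses $\int_\Omega\varepsilon c$ and $\int_Ea\langle s\rangle$ are therefore conserved.

### 2.4 Stationary states

Assume that $V$ is constant. Set $V_1=0$, $V_2=V$ and $\mathcal G=\mathcal F+V\int_{\Omega_2}a\langle s\rangle$. By (2.11), inequality (2.12) becomes
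$$\mathcal G(t_2)+\int_{t_1}^{t_2}\mathcal D\le\mathcal G(t_1).\tag{2.13}$$

**Proposition 1.** *There is a unique pair $(c_\infty,e_\infty)\in(0,\infty)\times\mathbb R$ such that the state*
$$c=c_\infty,\qquad s=s_\infty:=S_k(V_k-e_\infty)\ \text{ in }\Omega_k$$
*has the same masses as $(c^0,s^0)$. This state is stationary. For states with these masses and with $0\le c\le M$, $0\le s\le1$, the difference $\mathcal G-\mathcal G_\infty$ is comparable to $\|c-c_\infty\|_{L^2}^2+\|s-s_\infty\|_{L^2}^2$, with constants depending on $M$.*

*Proof.* The map $e\mapsto\sum_ka_k|\Omega_k|S_k(V_k-e)$ increases from $0$ to $\sum_ka_k|\Omega_k|$. This determines $e_\infty$, and the salt mass determines $c_\infty$. With $\phi=V_k$ and $\psi=e_\infty-\beta\log c_\infty$ we have $\eta=0$, so the state is stationary. Since $\nu(s_\infty)+V_k=e_\infty$ and the masses agree,
$$\mathcal G-\mathcal G_\infty=\frac\beta\gamma\int_\Omega\varepsilon\Big(c\log\frac c{c_\infty}-c+c_\infty\Big)+\int_Ea\big\langle g(s)-g(s_\infty)-\nu(s_\infty)(s-s_\infty)\big\rangle .$$
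The comparison follows from (2.4), $c_\infty>0$ and $0<s_\infty<1$. ∎

## 3 Regularized problem

We modify the flux without changing its sign, and we delay the conductivity. As in the positivity argument of [10], no matter may leave a phase that is almost empty.

Let $\chi_\delta(z)=\min\{1,(z/\delta-1)^+\}$. For $c\in[\delta,1/\delta]$, $s\in[\delta,1-\delta]$ and $u\in\mathbb R$, define
$$J^\delta(c,s,u)=\chi_\delta(s)\chi_\delta(1/c)\min\{J^+,1/\delta\}-\chi_\delta(1-s)\chi_\delta(c)\min\{J^-,1/\delta\},\tag{3.1}$$
where $J=J(c,s,u-\beta\log c)$. Extend $J^\delta$ to $\mathbb R^3$ by projecting $c$ and $s$ onto their intervals. By Lemma 1, $J^\delta$ is bounded, globally Lipschitz and nondecreasing in $u$.

Set $\kappa^\delta(t,x)=\kappa(x,c(t-\delta,x))$, with $c=c^0$ for negative times. The regularized problem consists of (2.9), (2.11), the relation $j=J^\delta(c,\hat s,\phi-\psi)$ in $E$, and
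$$\int_E\sigma\nabla\phi\cdot\nabla\zeta+\int_\Omega\big(\kappa^\delta\nabla\psi\cdot\nabla\xi+\delta\psi\xi\big)+\int_Ej(\zeta-\xi)=0.\tag{3.2}$$

**Proposition 2.** *For small $\delta$, the regularized problem has a global solution with $\delta\le c\le1/\delta$ and $\delta\le s\le1-\delta$. It satisfies (2.8). It also satisfies (2.7), with $\mathcal D$ replaced by the dissipation $\mathcal D^\delta$ in which $\kappa|\nabla\psi|^2$ becomes $\kappa^\delta|\nabla\psi|^2+\delta\psi^2$.*

*Proof.* Suppose that the solution is known up to time $t_0$, with the stated bounds. Let $\tau\le\delta$. On $(t_0,t_0+\tau)$ the coefficient $\kappa^\delta$ is known, and it lies between positive constants that depend only on $\delta$ and the data.

Given $j\in L^2((t_0,t_0+\tau)\times E)$, solve the linear problems (2.9) and (2.11). The energy estimate and the trace inequality $|\hat f|^2\le C\|f\|_{L^2(B)}\|f\|_{H^1(B)}$ show that $j\mapsto(c,\hat s)$ is Lipschitz in $L^2$ with constant $C\tau^{1/4}$.

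Given $(c,\hat s)$, problem (3.2) is Lipschitz and strongly monotone on $H^1_\Gamma(E)\times H^1(\Omega)$, in the unknown $(\phi-V\mathbf 1_{\Omega_2},\psi)$. It has a unique solution, and the resulting flux is $C_\delta$-Lipschitz in $(c,\hat s)$ for the $L^2$ norms. The composition of the two maps is a contraction for some $\tau=\tau(\delta)$.

We have $j\ge0$ where $c\le\delta$ or $\hat s\ge1-\delta$, and $j\le0$ where $c\ge1/\delta$ or $\hat s\le\delta$. Testing with $(\delta-c)^+$, $(c-1/\delta)^+$, $(\delta-s)^+$ and $(s-1+\delta)^+$ propagates the bounds. We can thus iterate.

The bounds make the test functions leading to (2.7) admissible. Finally, $j$ lies between $0$ and $J_0$, so (2.8) holds. ∎

## 4 Existence analysis

We collect estimates that do not depend on $\delta$ in Sections 4.1 and 4.2. We then prove compactness, first in the particles and next for the potentials.

### 4.1 Continuity of the salt concentration

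Let $A=\varepsilon^{-1}\operatorname{div}(D\nabla\,\cdot)$ with no-flux conditions. We use the classical Neumann heat kernel estimates on bounded Lipschitz domains (see [20, Chapters 2–3]). The kernel $\mathsf p_t$ of the Markov semigroup $e^{tA}$ is continuous on $\overline\Omega\times\overline\Omega$, and
$$\mathsf p_t(x,y)+t|\partial_t\mathsf p_t(x,y)|\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}\qquad(0<t\le1).$$
Consequently $e^{tA}$ is strongly continuous on $C(\overline\Omega)$ and compact from $L^1$ to $C(\overline\Omega)$. Moreover $\|Ae^{tA}\|_{L^\infty\to L^\infty}\le C/t$ for $t\le1$.

**Lemma 2.** *For every weak or regularized solution, $c$ is bounded and uniformly continuous on $[0,\infty)\times\overline\Omega$. The bound and the modulus of continuity do not depend on the solution, on $\delta$ or on $V$.*

*Proof.* Let $\theta=a\langle s\rangle\mathbf 1_E$, so that $\partial_t\theta=-j$. Then $\int_\Omega(\varepsilon c+\gamma\theta)$ is constant, and $c$ is bounded in $L^1$.

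For $h\le1/2$, take in (2.11) a function $\rho$ with values in $[0,1]$ that equals $1$ near $r=1$, vanishes for $r\le1-h$, and satisfies $|\Delta_r\rho|\le Ch^{-2}$. Since $0\le s\le1$,
$$\Big|\int_{t'}^tj\,\Big|\le C\big(h+|t-t'|/h\big).$$
Optimizing in $h$ and using that $\theta$ is bounded, we get $\|\theta(t)-\theta(t')\|_\infty\le C|t-t'|^{1/2}$.

Let $0<h\le\min\{t,1\}$ and $f(\tau)=\varepsilon^{-1}(\theta(\tau)-\theta(t))$. Duhamel's formula in $L^1$ and an integration by parts give
$$c(t)-e^{hA}c(t-h)=\gamma e^{hA}f(t-h)-\gamma\int_{t-h}^tAe^{(t-\tau)A}f(\tau)\,d\tau .$$
Since $\|f(\tau)\|_\infty\le C\sqrt{t-\tau}$, it follows that
$$\|c(t)-e^{hA}c(t-h)\|_\infty\le C\sqrt h.\tag{4.1}$$
Thus, for every $h\le1$, all the functions $c(t)$ lie within $C\sqrt h$ of the set
$$\{e^{hA}w:\|w\|_{L^1}\le C\}\cup\{e^{\tau A}c^0:\tau\le h\},$$
which is relatively compact in $C(\overline\Omega)$. They therefore form a relatively compact subset of $C(\overline\Omega)$. On such a set $e^{hA}\to\mathrm{Id}$ uniformly, so (4.1) also gives a modulus of continuity in time. ∎

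### 4.2 Consequences of the dissipation

Fix $T>0$ and a sequence $\delta_n\to0$. The corresponding solutions carry the index $n$. Constants may depend on $T$ but not on $n$, and $\iint$ denotes integration over $t\in(0,T)$ and $x$.

By Lemma 2, along a subsequence, $c_n\to c$ and $\kappa_n\to\kappa(\cdot,c)$ uniformly. In particular $\mathcal F_n$ is bounded. Inequality (2.8) with $\log K=1+\|V\|_{L^\infty(0,T)}$ gives $|VI_n|\le C+\mathcal D_n/2$. Hence
$$\int_0^T\mathcal D_n\le C,\tag{4.2}$$
and $\sqrt c\in L^2(0,T;H^1(\Omega))$. Using (2.8) again, we obtain for every measurable $Z\subset(0,T)\times E$
$$\iint_Z|j_n|\le\varpi\Big(\iint_Z\sqrt{c_n}\Big),\qquad\varpi(z):=\inf_{K>1}\Big(CKz+\frac C{\log K}\Big).\tag{4.3}$$
Since $\varpi(z)\to0$ as $z\to0$, neither small sets nor depleted sets carry much flux.

For large $\ell$, define
$$\mathcal K_\ell=[1/\ell,\ell]\times[1/\ell,1-1/\ell]\times[-\ell,\ell],\qquad Z^n_\ell=\{(t,x)\in(0,T)\times E:(c_n,\hat s_n,v_n)\notin\mathcal K_\ell\}.$$
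For fixed $\ell$ and large $n$, we have $j_n=J(c_n,\hat s_n,v_n)$ outside $Z^n_\ell$.

**Lemma 3.** *We have*
$$\iint\log\frac1{\hat s_n(1-\hat s_n)}\le C,\qquad\lim_{\ell\to\infty}\limsup_{n\to\infty}\iint_{Z^n_\ell}\sqrt{c_n}=0 .$$

*Proof.* Both $s$ and $1-s$ are nonnegative solutions of the heat equation in $B$. Comparison with the first Dirichlet mode gives, for weak and regularized solutions alike,
$$\underline s\le s\le1-\underline s,\qquad\underline s(t,r)=s_*e^{-\pi^2bt/a}\,\frac{\sin\pi r}{\pi r}.\tag{4.4}$$
In particular $s_n\ge c_T(1-r)$ for some $c_T>0$.

Fix $(t,x)$ and put $f(y)=\sqrt{s_n(t,x,1-y)}$. For $y\ge4\hat s_n/c_T$ we have $f(y)-f(0)\ge\frac12\sqrt{c_Ty}$. Hardy's inequality and (2.4) give
$$\frac{c_T}4\log\frac{c_T}{8\hat s_n}\le\int_0^{1/2}\frac{(f-f(0))^2}{y^2}dy\le4\int_0^{1/2}|f'|^2dy\le C\langle\nu'(s_n)|\partial_rs_n|^2\rangle .$$
The same holds for $1-\hat s_n$. The first claim follows from (4.2).

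Fix a small $h>0$. The set $\{c_n<h\}$ contributes at most $C\sqrt h$ to the second integral. The set $\{\hat s_n\notin[h,1-h]\}$ contributes at most $C/\log(1/h)$. For $\ell$ and $n$ large, the remaining points of $Z^n_\ell$ satisfy $|v_n|>\ell$. There $|j_n|\ge1$ and $|\eta_n|\ge\ell/2$, so these points have measure at most $C/\ell$ by (4.2). Let $\ell\to\infty$ and then $h\to0$. ∎

The potential $\psi$ is tied to the other unknowns only in the electrodes. We must therefore exclude that depletion insulates the separator.

**Lemma 4.** *For a.e. $t\in(0,T)$, every connected component of $\mathcal O(t)$ meets $E$.*

*Proof.* Let $W=\{w\in H^1(\Omega):w=0\text{ in }E\}$. Let $\varphi\in W$, $\varphi\ge0$, be the first eigenfunction:
$$\int D\nabla\varphi\cdot\nabla w=\lambda\int\varepsilon\varphi w\quad\text{for all }w\in W.$$
Then $\lambda>0$, and $\varphi$ is bounded and positive in $\Omega_0$. Choose $c_0>0$ with $c_0\varphi\le c^0$. Testing with $(c_0e^{-\lambda t}\varphi-c_n)^+\in W$ shows that $c_n\ge c_0e^{-\lambda t}\varphi$. Thus $c\ge c_1\varphi$ on $[0,T]$ for some $c_1>0$, and $\Omega_0\subset\mathcal O(t)$.

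Fix $t$ with $\sqrt{c(t)}\in H^1(\Omega)$, and suppose that a component $O$ of $\mathcal O(t)$ does not meet $E$. Then $O$ meets $\Omega_0$, hence contains it. By continuity of $c$, each $(\sqrt c-h)^+\mathbf 1_O$ belongs to $H^1(\Omega)$. Letting $h\to0$ gives $f:=\sqrt c\,\mathbf 1_O\in W$. Moreover $f^2\ge c_1\varphi$.

Testing the eigenvalue equation with $\min\{\varphi,h^2/c_1\}$ gives $\int_{\{\varphi\le h^2/c_1\}}|\nabla\varphi|^2\le Ch^2$. Testing it with $\min\{1,f/h\}$ then gives
$$\lambda\int\varepsilon\varphi\min\{1,f/h\}=\frac1h\int_{\{0<f<h\}}D\nabla\varphi\cdot\nabla f\le C\|\nabla f\|_{L^2(\{0<f<h\})} .$$
As $h\to0$, the right-hand side tends to $0$ and the left-hand side to $\lambda\int\varepsilon\varphi>0$. This is a contradiction. ∎

### 4.3 Compactness in the particles

**Lemma 5.** *Along a subsequence, $s_n(t)\to s(t)$ in $L^2(E\times B)$ for every $t\le T$, and $\hat s_n\to\hat s$ in $L^2$ and a.e. Moreover $0<\hat s<1$ a.e.*

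*Proof.* We compare neighbouring particles. Let $E'\Subset E$ and $|z|<\operatorname{dist}(E',\partial E)$. For $x\in E'$, set
$$w=s_n(x+z)-s_n(x),\qquad e=\big(-[j_n(x+z)-j_n(x)]\operatorname{sign}\hat w-L|\hat w|\big)^+.$$
Let $\rho=\exp(Lr^2/(6b))$, so that $3b\rho'(1)=L\rho(1)$. Test the equation for $w$ with $\rho$ times an approximation of $\operatorname{sign}w$. In the limit,
$$a\frac d{dt}\langle|w|\rho\rangle\le b\langle|w|\Delta_r\rho\rangle-3b\rho'(1)|\hat w|+\rho(1)\big(L|\hat w|+e\big)\le C\langle|w|\rho\rangle+Ce .$$
Gronwall's lemma yields
$$\sup_{t\le T}\int_{E'}\langle|w|\rangle\le C\int_{E'}\langle|s^0(x+z)-s^0(x)|\rangle+C\int_0^T\!\!\int_{E'}e.\tag{4.5}$$

We split the last integral. First consider the points for which $(t,x)$ or $(t,x+z)$ belongs to $Z^n_\ell$. There we use $e\le|j_n(x+z)|+|j_n(x)|$. By (4.3), Lemma 3 and the equicontinuity of $c_n$, their contribution vanishes if we let $n\to\infty$, then $z\to0$, then $\ell\to\infty$.

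At the other points, Lemma 1(2) gives, for large $n$,
$$e\le C_\ell\big(|c_n(x+z)-c_n(x)|+|v_n(x+z)-v_n(x)|\big).$$
For small $z$ and large $n$, we have $c_n\ge1/(2\ell)$ and $\kappa_n\ge1/C_\ell$ on the segment $[x,x+z]$. On the set where these two bounds hold, (4.2) bounds $\nabla c_n$ and $\nabla v_n$ in $L^2$. The contribution is therefore at most $C_\ell|z|$.

Consequently the left-hand side of (4.5) tends to $0$ if we let $n\to\infty$ and then $z\to0$.

As functions of $(t,r)$, the $s_n$ are bounded solutions of the heat equation. They are therefore uniformly Lipschitz on compact subsets of $(0,T]\times B$. The Kolmogorov–Riesz theorem gives a subsequence converging in $L^2((0,T)\times E\times B)$, and the Lipschitz bound gives convergence at every time.

Since $\partial_rs_n$ is bounded in $L^2$, the trace inequality yields $\hat s_n\to\hat s$ in $L^2$. The last claim follows from Lemma 3 and Fatou's lemma. ∎

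### 4.4 Convergence of the potentials

There is no estimate on the time derivatives of the potentials. We use monotonicity instead. The vanishing of $\kappa$ at $c=0$ helps here, because it allows us to cut out the depleted set at no cost.

**Lemma 6.** *The sequence $\phi_n$ converges in measure on $(0,T)\times E$. The sequences $\psi_n$ and $\nabla\psi_n$ converge in measure on $\{c>0\}$.*

*Proof.* Write $\tilde\phi=\phi_n-\phi_m$, $\tilde\psi=\psi_n-\psi_m$ and $\tilde u=\tilde\phi-\tilde\psi$. Let $H(y)=\int_0^y d\tau/\cosh\tau$. This function is bounded and increasing, and $(H')^2=\tanh'$.

Fix $\ell$ and set $\chi=\chi_{1/\ell}(c)$. Subtract the equations (3.2) for $n$ and $m$, choose
$$\zeta=\tanh\tilde\phi,\qquad\xi=\chi\tanh\tilde\psi,$$
and integrate in time. Below, $o(1)$ refers to $n,m\to\infty$ at fixed $\ell$, and $\epsilon_\ell$ denotes numbers that tend to $0$ as $\ell\to\infty$.

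*Conduction terms.* The solid term equals $\iint\sigma|\nabla H(\tilde\phi)|^2$. The terms containing $\delta_n\psi_n$ and $\delta_m\psi_m$ are $o(1)$ by (4.2).

On $\{c\ge1/\ell\}$, the gradients $\nabla\psi_n$ are bounded in $L^2$ for large $n$, and $\kappa_n\to\kappa$ uniformly. The part of the electrolyte term that does not contain $\nabla\chi$ is thus
$$\iint\chi\kappa|\nabla H(\tilde\psi)|^2+o(1).$$
By (4.2), the part containing $\nabla\chi$ is at most $C\big(\iint\kappa|\nabla\chi|^2\big)^{1/2}+o(1)$ in absolute value. Since $\kappa\le Cc$,
$$\iint\kappa|\nabla\chi|^2\le C\iint_{\{1/\ell<c<2/\ell\}}|\nabla\sqrt c|^2\le\epsilon_\ell .$$

*Reaction term.* Let $G_\ell$ be the set of points of $(0,T)\times E$ with $c\ge2/\ell$ that lie outside $Z^n_\ell\cup Z^m_\ell$. By (4.3) and Lemma 3, the complement of $G_\ell$ contributes at most $\epsilon_\ell+o(1)$. On $G_\ell$ we have $\chi=1$ and
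$$j_n-j_m=\Lambda\tilde u+O\big(C_\ell|c_n-c_m|+C_\ell|\hat s_n-\hat s_m|\big),$$
where
$$\Lambda=\int_0^1\partial_vJ\big(c_n,\hat s_n,v_m+\tau(v_n-v_m)\big)d\tau\ge1/C_\ell .$$
The remainder contributes $o(1)$ by Lemma 5.

*Conclusion.* Set
$$X_\ell=\iint\sigma|\nabla H(\tilde\phi)|^2+\iint_{\{c\ge2/\ell\}}\kappa|\nabla H(\tilde\psi)|^2+\iint_{G_\ell}\Lambda\,\tilde u\,(\tanh\tilde\phi-\tanh\tilde\psi).$$
We have shown that $\limsup_{n,m}X_\ell\le\epsilon_\ell$. All three integrands are nonnegative, so $X_\ell$ is nondecreasing in $\ell$. Hence $X_\ell\to0$ as $n,m\to\infty$, for every $\ell$.

The first term and Poincaré's inequality give $\tilde\phi\to0$ in measure. The third term and Lemma 3 then give $\tilde\psi\to0$ in measure on $\{c>0,\ x\in E\}$.

Any sequence of pairs $(n,m)$ tending to infinity therefore has a subsequence along which, for a.e. $t$,
$$\nabla H(\tilde\psi)\to0\ \text{ in }L^2_{\rm loc}(\mathcal O(t)),\qquad H(\tilde\psi)\to0\ \text{ a.e. in }\mathcal O(t)\cap E .$$
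By Lemma 4, $H(\tilde\psi)\to0$ in $L^2_{\rm loc}(\mathcal O(t))$. Dominated convergence gives $\tilde\psi\to0$ in measure on $\{c>0\}$. The second term of $X_\ell$ now gives the same for $\nabla\tilde\psi$. The three sequences are thus Cauchy in measure. ∎

### 4.5 Existence of a weak solution

**Theorem 1.** *Under (A1)–(A4), the DFN model has a global weak solution.*

*Proof.* By a diagonal extraction, all the preceding convergences hold for every $T$, and those of Lemma 6 hold a.e. Denote the limits of the potentials by $\phi$ and $\psi$. By (4.2), $\phi_n\rightharpoonup\phi$ in $L^2(0,T;H^1(E))$.

By Fatou's lemma, $\liminf_n\mathcal D_n(t)<\infty$ for a.e. $t$. For such $t$, a subsequence of $\nabla\psi_n(t)$ is bounded in $L^2_{\rm loc}(\mathcal O(t))$, while $\psi_n(t)$ converges a.e. in $\mathcal O(t)$. Hence $\psi(t)\in H^1_{\rm loc}(\mathcal O(t))$, and $\nabla\psi$ is the a.e. limit of $\nabla\psi_n$.

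At almost every point with $c>0$ and $x\in E$, the triple $(c_n,\hat s_n,v_n)$ converges in $(0,\infty)\times(0,1)\times\mathbb R$. Thus $j_n\to J(c,\hat s,v)$ there. By (4.3), the sequence $j_n$ is equi-integrable and $\iint_{\{c=0\}}|j_n|\to0$. Vitali's theorem gives $j_n\to j$ in $L^1$.

Similarly, $\kappa_n\nabla\psi_n$ is bounded in $L^2$ and converges a.e. on $\{c>0\}$. It tends to $0$ in $L^2(\{c=0\})$, because $\kappa_n\to0$ uniformly there. It therefore converges weakly to $\kappa\nabla\psi$. Also $\delta_n\psi_n\to0$ in $L^2$.

We can now pass to the limit in (2.9), (2.11) and (3.2), including the initial conditions. By separability and truncation, the exceptional null sets can be chosen independently of the test functions. For a.e. $x$, the function $s$ is a bounded solution of the heat equation in $B$, so $s\in C([0,T];L^2(E\times B))$.

Finally, $\mathcal F_n(t)\to\mathcal F(t)$ for every $t$, and $I_n\to I$ in $L^1(0,T)$. The first two terms of (2.6) and the fourth are weakly lower semicontinuous, and Fatou's lemma applies to the other two. This gives (2.12). ∎

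## 5 Uniqueness and long-time behaviour

The results of this section hold for every weak solution, however it was constructed. We keep assumptions (A1)–(A4).

### 5.1 Solutions before depletion

Define the first depletion time by
$$T_*=\sup\{t:\ c>0\text{ on }[0,t]\times\overline\Omega\}\in(0,\infty].$$

**Theorem 2.** *For every $T<T_*$, the functions $\phi$, $\psi$, $j$, $1/s$ and $1/(1-s)$ are bounded for $t\in(0,T)$. Two weak solutions with the same data have the same $T_*$ and coincide on $[0,T_*)$.*

*Proof.* On $[0,T]$ the concentration $c$ lies between two positive constants, so $\psi(t)\in H^1(\Omega)$ for a.e. $t$. In this proof we replace $\phi$ by $\phi-V\mathbf 1_{\Omega_2}$ and set $u=\phi-\psi$. Then $v-u$ is bounded, and Lemma 1 gives
$$-C(1-\hat s)e^{-u/2}\le j\le C\hat s\,e^{u/2}.\tag{5.1}$$
In particular $|j|+|j||u|\le C$ wherever $ju<0$.

*Step 1: estimates at a fixed time.* Test (2.10) with the truncations of $\phi$ and $\psi$ at a common height. Their difference is $\vartheta u$ with $0\le\vartheta\le1$. Letting the height tend to infinity gives
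$$\|\phi\|_{H^1}+\|\psi-\bar\psi\|_{H^1}+\int_E|j||u|\le C,\tag{5.2}$$
where $\bar\psi$ is the mean of $\psi$.

In the same way, testing with $(\phi-l)^+$ and $(\psi-l)^+$ for $l\ge0$ gives
$$\int_E|\nabla(\phi-l)^+|^2+\int_\Omega|\nabla(\psi-l)^+|^2\le C\int_E\big((\phi-l)^++(\psi-l)^+\big).$$
For $l\ge\bar\psi^++C$, the set $\{\psi>l\}$ occupies at most half of $\Omega$. Let $y(l)=|\{\phi>l\}|+|\{\psi>l\}|$. The Sobolev–Poincaré inequality with an exponent $\mathsf q>2$ yields
$$y(l')\le C(l'-l)^{-\mathsf q}\,y(l)^{\mathsf q-1}\qquad(l'>l).$$
Stampacchia's iteration, applied also to $(-\phi,-\psi)$, shows that
$$-\bar\psi^--C\le\phi,\psi\le\bar\psi^++C.\tag{5.3}$$

*Step 2: the flux is small near exhaustion.* Let $\mu(t)=\min\{\int_E\hat s,\int_E(1-\hat s)\}$, and let $N\ge2$.

Suppose $|\bar\psi|\le N$. Then (5.1), (5.3) and $\int_Ej^+=\int_Ej^-$ give $\int_E|j|\le Ce^{N/2}\mu$.

Suppose $|\bar\psi|>N$. By (5.2), the set $\{|u|\le\log N\}$ has measure at most $C/N^2$, and $|j|\le C\sqrt N$ on it. Its complement contributes at most $C/\log N$ to $\int_E|j|$. In this case, therefore,
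$$\int_E|j|\le C/\log N.\tag{5.4}$$
It follows that $\int_E|j|$ is bounded, and that it tends to $0$ with $\mu$.

*Step 3: bound on $\bar\psi$.* The functions $z_k=\int_{\Omega_k}s\,dx$ solve (2.1d) with the bounded fluxes $\int_{\Omega_k}j$. They are continuous on $(0,T]\times\overline B$, and $\mu\ge1/C-C\sqrt t$.

Suppose that $\hat z_1(t_1)+\hat z_2(t_1)=0$ for some $t_1\in(0,T]$. By Step 2, the flux of $z_1$ tends to $0$ as $t\to t_1$. The outward flux of $\underline s$ in (4.4) has a positive lower bound on $[0,T]$. Hence the nonnegative solution $z_1-|\Omega_1|\underline s$ receives a strictly positive influx on an interval ending at $t_1$. Its boundary value at $t_1$ is then positive, which contradicts $\hat z_1(t_1)=0$.

The same argument applies to $1-s$. Thus $\mu\ge\mu_0>0$ on $(0,T]$.

By Lemma 1(3), $\int_E|\hat s-S(v)|\le C\int_E|j|$. If $|\bar\psi|$ is large, the right-hand side is small by (5.4). At the same time, by (5.2), $S(v)$ is close in $L^1$ to the constant $0$ or to the constant $1$. This would force $\mu<\mu_0$. Hence $\bar\psi$ is bounded, and so are $\phi$, $\psi$ and $j$.

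Now (5.1) gives $-C(1-\hat s)\le j\le C\hat s$. Comparison with $s_*e^{-\lambda_1t-\lambda_2r^2}$, choosing first $\lambda_2$ and then $\lambda_1$ large, bounds $s$ and $1-s$ from below.

*Step 4: uniqueness.* Consider two solutions on an interval $[0,T]$ that ends before both depletion times. Denote differences by tildes. By the bounds just proved,
$$\tilde j=\Lambda\tilde u+O(|\tilde c|+|\hat{\tilde s}|),\qquad 1/C\le\Lambda\le C.$$
Testing the difference of the equations (2.10) with $(\tilde\phi,\tilde\psi)$ gives, in $L^2$ norms,
$$\|\tilde j\|^2\le C\big(\|\tilde c\,\nabla\psi\|^2+\|\tilde c\|^2+\|\hat{\tilde s}\|^2\big).$$
Testing (2.10) for the first solution with $(0,\psi\tilde c^{\,2})$ gives $\|\tilde c\,\nabla\psi\|\le C\|\tilde c\|_{H^1}$. The energy estimates for (2.9) and (2.11) then yield
$$\frac d{dt}\Big(\int_\Omega\varepsilon\tilde c^{\,2}+\int_Ea\langle\tilde s^2\rangle\Big)+\frac1C\big(\|\nabla\tilde c\|^2+\|\partial_r\tilde s\|^2\big)\le C\big(\|\tilde c\|_{H^1}+\|\hat{\tilde s}\|\big)\big(\|\tilde c\|+\|\hat{\tilde s}\|\big).$$
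Young's inequality, the trace inequality and Gronwall's lemma give $\tilde c=0$ and $\tilde s=0$. The potentials then agree by strict monotonicity. By continuity of $c$, the depletion times are equal. ∎

### 5.2 Relaxation to equilibrium

**Theorem 3.** *Let $V$ be constant. For every weak solution, $c(t)\to c_\infty$ uniformly on $\overline\Omega$. In particular, there is no depletion after some finite time. Moreover, there are $C,\lambda>0$ such that*
$$\|c(t)-c_\infty\|_{L^2(\Omega)}+\|s(t)-s_\infty\|_{L^2(E\times B)}\le Ce^{-\lambda t}.$$

*Proof.* By (2.13), $\int_0^\infty\mathcal D<\infty$. Since $c$ is bounded and its mass is conserved, Poincaré's inequality gives
$$\|c-c_\infty\|_{L^2}^2\le C\mathcal D.\tag{5.5}$$
Thus $c-c_\infty$ is square integrable on $(0,\infty)\times\Omega$. It is also uniformly continuous by Lemma 2, so it tends to $0$ uniformly as $t\to\infty$.

Let $t_1$ be such that $c\ge c_\infty/2$ for $t\ge t_1$. For such $t$, let $e(t)$ be the mean of $\psi+\beta\log c$ over $\Omega$. Poincaré's inequalities and Lemma 1(3) give
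$$\|s-\hat s\|^2_{L^2}+\sum_k\|v-(V_k-e)\|^2_{L^2(\Omega_k)}\le C\mathcal D,\qquad\|\hat s-S(v)\|_{L^2}^2\le C\int_Ej\eta\le C\mathcal D .$$
Since $S$ is Lipschitz,
$$\sum_k\|s-S_k(V_k-e)\|^2_{L^2(\Omega_k\times B)}\le C\mathcal D.$$
The two numbers $S_k(V_k-e)-S_k(V_k-e_\infty)$, $k=1,2$, have the same sign. Conservation of $\int_Ea\langle s\rangle$ therefore gives
$$\sum_ka_k|\Omega_k|\,\big|S_k(V_k-e)-S_k(V_k-e_\infty)\big|\le C\sqrt{\mathcal D}.$$
Hence $\|s-s_\infty\|_{L^2}^2\le C\mathcal D$. Together with (5.5) and Proposition 1, this shows that $\mathcal G-\mathcal G_\infty\le C\mathcal D$ for a.e. $t\ge t_1$. By (2.13), $\mathcal G-\mathcal G_\infty$ decays exponentially, and Proposition 1 concludes the proof. ∎

## 6 Perspectives

The main remaining question is whether $T_*$ can be finite under a bounded voltage. If it can, one would like to know whether solutions remain unique afterwards. The alternative in (A3) enters only through the one-sided bound used in Lemma 5. Removing it would cover open-circuit potentials with flat plateaus in the absence of film resistance. Concentration-dependent diffusivities and thermal coupling also remain to be treated. Finally, the compactness argument of Section 4 may lead to a convergence proof for entropy-dissipating finite volume schemes that assumes no regularity of the solution.
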